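\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{E}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Garland's method with Banach coefficients, without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oppenheim's local criterion for vanishing of cohomology with Banach coefficients. Averaging the cocycle equation shows that every cocycle is close to an explicit coboundary, and a geometric series removes the error. The proof gives the original constant in every degree, and it does not need the Banach space to be reflexive.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group with a proper, cocompact action on a simplicial complex $X$. Garland's method deduces vanishing of the equivariant cohomology of $X$ from expansion of its links. For unitary coefficients it is due to Garland \cite{Gar} in the case of buildings, and to Ballmann--\'Swi\k{a}tkowski \cite{BS} and Dymara--Januszkiewicz \cite{DJ} in general. Banach versions were later found by Nowak \cite{Nowak}, Koivisto \cite{Koivisto} and Oppenheim \cite{OppFixed}, among others.

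De Laat and de la Salle \cite{LS} saw that a useful hypothesis in the Banach setting is a bound on the vector valued norm of the random walks in the links, and they treated the first cohomology with super-reflexive coefficients. Oppenheim \cite{Opp} then obtained a criterion of this kind for all degrees and all reflexive spaces, and applied it to random groups and to group stability. The purpose of this note is to give a simpler proof of his criterion.

\subsection{The criterion for vanishing of cohomology}

For a simplex $\tau$, write $V_\tau$ for the weighted vertex set of its link, $A_\tau$ for the random walk operator on $V_\tau$, and $M_\tau$ for the operator that replaces a function on $V_\tau$ by its mean (formulas are given in \S\ref{prelim sec}).

\begin{theorem}
\label{main thm}
Suppose that a unimodular locally compact group $\Gamma$ acts properly and cocompactly on a pure $n$-dimensional, locally finite simplicial complex $X$. Let $\B$ be a Banach space, let $1 \leq k \leq n-1$, and assume that
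$$\lambda := \max_{\tau \in X(k-1)} \Vert A_\tau (I-M_\tau) \otimes \id_{\B} \Vert_{B(\ell^2 (V_\tau ; \B))} < \frac{1}{k+1}.$$
Then $H^k (X,\pi) = 0$ for every isometric representation $\pi$ of $\Gamma$ on $\B$.
\end{theorem}

For reflexive $\B$ and continuous $\pi$, this is the main theorem of \cite{Opp} (Theorems 1.1 and 4.4 there; we follow the numbering of the arXiv version). We prove it by showing that every $k$-cocycle $\phi$ satisfies
$$\Vert \phi - d \delta \phi \Vert \leq (k+1) \lambda \Vert \phi \Vert,$$
where $\delta \phi (\tau)$ is the mean of $\phi$ over the $k$-simplices that contain $\tau$. Hence $d \delta$ is invertible on the space of cocycles, and so every cocycle is a coboundary.

\begin{remark}
The proof in \cite{Opp} follows Nowak's duality approach. It constructs an equivariant duality mapping on cochains by integrating over stabilizers, computes the adjoints of the differentials, and localizes three pairings between cochains twisted by $\pi$ and by its dual. The resulting inequality is turned into vanishing by a closed range argument in both complexes, which uses reflexivity. Here we write Garland's formula pointwise, and only for cocycles, so that there is nothing to pair it with. Dual spaces, adjoints and the closed range theorem then drop out. What remains is an orbit count, the triangle inequality and the Neumann series.
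\end{remark}

\begin{remark}
The ingredients have the following sources. Localization and the operator $\delta$ go back to \cite{Gar}. The norm and the orbit count of \S\ref{coho sec} come from \cite{BS, DJ}. Lemma \ref{identity lemma} is a pointwise form of the identity given by \cite[Lemmas 4.2, 4.3]{Opp}. In degree one, iterative arguments that do not need reflexivity are known under other hypotheses: see \cite{OppFixed} and \cite[Section 4]{LS} for Poincar\'e inequalities in the links, and \cite{OppZuk} for partite complexes. In Hilbert spaces, the connection between vanishing and invertibility of the Laplacian is standard (see \cite{BN}), and similar norm comparisons between upper and lower random walks are used for high dimensional expanders \cite{DDFH, KO}. Our contribution is only the observation that such an estimate can be made directly on Banach valued cocycles, and that it yields the whole criterion.
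\end{remark}

\paragraph*{\textbf{Organization}}
Notation is fixed in \S\ref{prelim sec}. The cohomology and the norm on cochains are recalled in \S\ref{coho sec}, and Theorem \ref{main thm} is proved in \S\ref{local sec}.

\section{Preliminaries}
\label{prelim sec}

From now on $X, \Gamma, \B, \pi, k$ and $\lambda$ are as in Theorem \ref{main thm}, and $\vert \cdot \vert$ is the norm of $\B$.

\subsection{Weighted simplicial complexes}

Let $X(j)$ be the set of $j$-simplices and $\Sigma (j)$ the set of ordered $j$-simplices. If $\sigma = (v_0, \dots, v_j) \in \Sigma (j)$, then $\sigma_i$ is $\sigma$ with $v_i$ deleted, and $u \sigma = (u, v_0, \dots, v_j)$. The vertices of the link of $\sigma$ form the finite set $V_\sigma = \{ u : u \sigma \in \Sigma (j+1) \}$. The weight $m(\sigma) > 0$ is $(n-j)!$ times the number of $n$-simplices containing $\sigma$. It is $\Gamma$-invariant and independent of the ordering. Each of these $n$-simplices has $n-j$ vertices outside $\sigma$, so
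\begin{equation}
\label{prob eq}
\sum_{u \in V_\sigma} \frac{m(u \sigma)}{m(\sigma)} = 1 \qquad (0 \leq j \leq n-1).
\end{equation}

\subsection{Random walks on links}

For $\tau \in \Sigma (k-1)$, the space $\ell^2 (V_\tau ; \B)$ consists of the maps $h : V_\tau \to \B$, normed by $\Vert h \Vert_\tau^2 = \sum_{v \in V_\tau} m(v \tau) \vert h(v) \vert^2$. Omitting $\otimes \id_{\B}$ from the notation, the random walk and the mean act on it by
$$(A_\tau h)(v) = \sum_{u \in V_{v \tau}} \frac{m(u v \tau)}{m(v \tau)} h(u), \qquad (M_\tau h)(v) = \sum_{u \in V_{\tau}} \frac{m(u \tau)}{m(\tau)} h(u).$$
By \eqref{prob eq}, $A_\tau$ fixes constant maps. Thus $A_\tau (I - M_\tau) = A_\tau - M_\tau$, and
\begin{equation}
\label{local eq}
\Vert (A_\tau - M_\tau) h \Vert_\tau \leq \lambda \Vert h \Vert_\tau .
\end{equation}

\subsection{The group action}

As usual, the action is simplicial and continuous. By properness, the stabilizer $\Gamma_\sigma$ of an ordered simplex is compact and open, so its Haar measure $\vert \Gamma_\sigma \vert$ is finite and positive. By unimodularity, $\vert \Gamma_\sigma \vert$ depends only on the orbit of $\sigma$. By cocompactness, each set of orbits $\Gamma \backslash \Sigma (j)$ is finite.

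\section{Equivariant cohomology}
\label{coho sec}

A map $f : \Sigma (j) \to \B$ is \emph{equivariant} if $f(g \sigma) = \pi (g) f(\sigma)$ for all $g$ and $\sigma$. It is \emph{alternating} if permuting the vertices multiplies its value by the sign of the permutation. The maps with both properties form the space $C^j (X,\pi)$, and $H^* (X,\pi)$ is the cohomology of these spaces with the differential
$$d \phi (\sigma) = \sum_i (-1)^i \phi (\sigma_i).$$
We write $Z^k = \{ \phi \in C^k (X,\pi) : d \phi = 0 \}$ for the space of $k$-cocycles.

For an equivariant map $f : \Sigma (k) \to \B$, \emph{alternating or not}, put
$$\Vert f \Vert^2 = \sum_{\sigma \in \Gamma \backslash \Sigma (k)} \frac{m(\sigma)}{\vert \Gamma_\sigma \vert} \vert f(\sigma) \vert^2 .$$
Since $\pi$ is isometric, $\vert f \vert$ is constant on each of the finitely many orbits. So this norm is well defined and equivalent to the supremum norm. A uniform limit of cocycles is a cocycle, and therefore $Z^k$ is a Banach space.

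The \emph{localization} of $f$ at $\tau \in \Sigma (k-1)$ is the map $f_\tau (v) = f(v \tau)$ on $V_\tau$.

\begin{lemma}
\label{norm lemma}
Let $f : \Sigma (k) \to \B$ be equivariant.
\begin{enumerate}
\item If $\gamma : \Sigma (k) \to \Sigma (k)$ reorders the vertices by a fixed permutation, then $f \circ \gamma$ is equivariant and $\Vert f \circ \gamma \Vert = \Vert f \Vert$.
\item $\displaystyle \Vert f \Vert^2 = \sum_{\tau \in \Gamma \backslash \Sigma (k-1)} \frac{\Vert f_\tau \Vert_\tau^2}{\vert \Gamma_\tau \vert}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bijection $\gamma$ commutes with $\Gamma$, so it permutes the orbits. It changes neither $m(\sigma)$ nor $\Gamma_\sigma$.

(2) The $\Gamma_\tau$-orbit of $v \in V_\tau$ has $\vert \Gamma_\tau \vert / \vert \Gamma_{v \tau} \vert$ elements, so
$$\frac{\Vert f_\tau \Vert_\tau^2}{\vert \Gamma_\tau \vert} = \sum_{v \in \Gamma_\tau \backslash V_\tau} \frac{m(v \tau)}{\vert \Gamma_{v \tau} \vert} \vert f(v \tau) \vert^2 .$$
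As $\tau$ runs over representatives of $\Gamma \backslash \Sigma (k-1)$ and $v$ over representatives of $\Gamma_\tau \backslash V_\tau$, the simplex $v \tau$ meets each $\Gamma$-orbit in $\Sigma (k)$ exactly once.
\end{proof}

\section{The local criterion for vanishing of Banach cohomology}
\label{local sec}

Given $\phi \in Z^k$, define $\delta \phi : \Sigma (k-1) \to \B$ and $F : \Sigma (k) \to \B$ by
$$\delta \phi (\tau) = \sum_{u \in V_\tau} \frac{m(u \tau)}{m(\tau)} \phi (u \tau), \qquad F(v \tau) = \big( (A_\tau - M_\tau) \phi_\tau \big) (v).$$
Both maps are equivariant, because $\phi$ is equivariant and $m$ is invariant. The first is also alternating, so $\delta$ is a linear map from $Z^k$ to $C^{k-1} (X,\pi)$.

\begin{lemma}
\label{identity lemma}
For every $\sigma = (v_0, \dots, v_k) \in \Sigma (k)$,
$$\phi (\sigma) - d \delta \phi (\sigma) = \sum_{i=0}^k (-1)^i F(v_i \sigma_i).$$
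\end{lemma}

\begin{proof}
Since $v_i \sigma_i$ is a reordering of $\sigma$, the definition of $F$ reads
$$F(v_i \sigma_i) = \sum_{u \in V_\sigma} \frac{m(u \sigma)}{m(\sigma)} \phi (u \sigma_i) \; - \; \delta \phi (\sigma_i).$$
For each $u \in V_\sigma$, the equation $d \phi (u \sigma) = 0$ says that $\sum_i (-1)^i \phi (u \sigma_i) = \phi (\sigma)$. Take the alternating sum of the displayed equalities and use \eqref{prob eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $\phi \in Z^k$. By \eqref{local eq} we have $\Vert F_\tau \Vert_\tau \leq \lambda \Vert \phi_\tau \Vert_\tau$ for every $\tau \in \Sigma (k-1)$, so $\Vert F \Vert \leq \lambda \Vert \phi \Vert$ by Lemma \ref{norm lemma}(2). By Lemma \ref{norm lemma}(1), each of the $k+1$ maps $\sigma \mapsto F(v_i \sigma_i)$ has norm $\Vert F \Vert$. Lemma \ref{identity lemma} and the triangle inequality now give
$$\Vert \phi - d \delta \phi \Vert \leq (k+1) \lambda \Vert \phi \Vert .$$
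The operator $I - d \delta$ maps the Banach space $Z^k$ to itself, and we have shown that its norm is at most $(k+1) \lambda < 1$. Hence $d \delta$ is invertible on $Z^k$, with inverse $\sum_{j \geq 0} (I - d \delta)^j$. Every cocycle $\phi$ is therefore the coboundary of $\delta (d \delta)^{-1} \phi \in C^{k-1} (X,\pi)$.
\end{proof}

We close with two variations that follow from the same argument.

\begin{remark}
The exponent $2$ played no role. If it is replaced by any $1 \leq p < \infty$ in the definitions of $\Vert \cdot \Vert_\tau$ and $\Vert \cdot \Vert$ and in Lemma \ref{norm lemma}, we obtain Theorem \ref{main thm} with $\ell^p (V_\tau ; \B)$ in place of $\ell^2 (V_\tau ; \B)$.
\end{remark}

\begin{remark}
The argument also recovers the one-sided criterion for Hilbert spaces. In the definition of $F$, replace $A_\tau - M_\tau$ by
$$(I + A_\tau)(I - M_\tau) = (A_\tau - M_\tau) + (I - M_\tau).$$
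This adds $(-1)^i \phi (\sigma) - \delta \phi (\sigma_i)$ to $F(v_i \sigma_i)$, so the left side of Lemma \ref{identity lemma} becomes $(k+2) \phi (\sigma) - 2 d \delta \phi (\sigma)$. Consequently, on $Z^k$,
$$\Big\Vert I - \frac{2}{k+2} \, d \delta \Big\Vert \leq \frac{k+1}{k+2} \max_{\tau \in X(k-1)} \Vert (I + A_\tau)(I - M_\tau) \Vert_{B(\ell^2 (V_\tau ; \B))},$$
and $H^k (X,\pi) = 0$ whenever this maximum is less than $1 + \frac{1}{k+1}$. If $\B$ is a nonzero Hilbert space, the norm on the right equals $1 + \mu_\tau$, where $\mu_\tau \geq -1$ is the second largest eigenvalue of the scalar operator $A_\tau$, counted with multiplicity. The condition is then $\max_\tau \mu_\tau < \frac{1}{k+1}$, which is the criterion of \cite{BS, DJ}.
\end{remark}

\end{document}
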